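\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SAut}{\operatorname{SAut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf Flexible models of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogomolov, Karzhemanov and Kuyumzhiyan conjectured that every unirational complex variety is stably birational to a variety on which the group generated by additive group actions is infinitely transitive. We prove this for every member of $100$ of the $105$ families of smooth Fano threefolds, for all smooth Gushel--Mukai varieties of dimension at least three, and for all rationally connected double covers of projective space branched along a reduced quartic. The proof rests on a necessary and sufficient field-theoretic criterion. The criterion also shows that an infinitely transitive model, when there is one, can be taken smooth, affine and homogeneous under its automorphism group. The general conjecture is not settled here.
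\end{abstract}

\section{Introduction}
This note concerns the stable birational types of varieties with many actions of the additive group. For a complex variety $V$, let $\SAut(V)$ be the group of automorphisms generated by all $\ga$-actions on $V$. A smooth affine variety is {\em flexible} if each of its tangent spaces is spanned by tangent vectors to $\ga$-orbits. In dimension at least two, this holds if and only if $\SAut(V)$ is transitive, and then $\SAut(V)$ is $m$-transitive for every $m$ (\cite{AFKKZ} Theorem 0.1).

A flexible variety is unirational. Bogomolov, Karzhemanov and Kuyumzhiyan \cite{BKK} conjectured a converse: every unirational variety $X$ should be stably birational to a variety on which $\SAut$ acts infinitely transitively. We prove the conjecture for several classes of varieties (see Theorem \ref{thm:main} and Corollaries \ref{cor:double} and \ref{cor:GM}), but not in general.

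\subsubsection*{Earlier results}
The conjecture is clear for stably rational varieties. In \cite{BKK} it is verified for further examples, among them linear quotients, smooth cubic hypersurfaces, quartic hypersurfaces singular along a line, and smooth intersections of three quadrics in $\PP^6$. The idea of producing $\ga$-actions from several birational rulings of $X\times\PP^m$ comes from that paper, as does the use of families of involutions and of conic bundles to find such rulings.

Kishimoto, Prokhorov and Zaidenberg \cite{KPZ} showed how cylinders in a projective variety give $\ga$-actions on its affine cone. Arzhantsev, Perepechko and S\"u{\ss} \cite{APS} used the analogous construction on universal torsors to prove infinite transitivity for varieties covered by affine spaces. We use a version of this construction in which the cylinders are only given birationally.

\subsubsection*{Main results}
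A {\em ruling} of a finitely generated field $E\supset\C$ is a subfield $F\supset\C$ such that $E=F(s)$ with $s$ transcendental over $F$. Let $\lambda(E)$ be the intersection of all rulings of $E$, with $\lambda(E)=E$ if there are none. This is a birational analogue of the Makar-Limanov invariant (compare \cite{Liendo}). Put
$$
\Lambda(E)=\bigcap_{m\geq 0}\lambda\big(E(t_1,\ldots,t_m)\big)\subset E,
\qquad \Lambda(X)=\Lambda(\C(X)).
$$

Let $S$ be a geometrically integral variety over a field $K$. By a {\em reflection law} on $S$ we mean a rational map $\phi:S\times S\dashrightarrow S$ such that the self-map $(p,x)\mapsto(p,\phi(p,x))$ of $S\times S$ is birational and the self-map $(p,x)\mapsto(\phi(p,x),x)$ is dominant. The standard example is the third point of intersection of a smooth cubic hypersurface with the line through $p$ and $x$.

\begin{thm}\label{thm:main}
Let $X$ be a complex variety.
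\begin{itemize}
\item[i)] The following are equivalent:
\begin{itemize}
\item[a)] $\Lambda(X)=\C$;
\item[b)] $X$ is stably birational to a variety on which $\SAut$ has a dense orbit;
\item[c)] $X\times\PP^m$ is birational, for some $m$, to a smooth affine flexible variety.
\end{itemize}
\item[ii)] These conditions hold if $X$ is rationally connected and carries a reflection law.
\item[iii)] They hold if $X$ is a smooth Fano threefold outside the following five families: the prime Fano threefolds of genus $2$, $3$ and $4$, the del Pezzo threefolds $V_1$ of degree one, and the blow-ups of $V_1$ along an elliptic curve (Mori--Mukai family 2-1).
\end{itemize}
\end{thm}

When the conditions in (i) hold, we say that $X$ {\em has a flexible model}. Such an $X$ satisfies the conclusion of the conjecture.

\begin{rem}
Part (iii) needs no generality assumption. Of the $100$ families it covers, $88$ consist of rational varieties, and five more are birational to cubics or to intersections of three quadrics, which are treated in \cite{BKK}. The other seven are the quartic double solids, the Gushel--Mukai threefolds, and the families 2-2, 2-3, 2-6, 2-8 and 3-1. To our knowledge the result is new for these. The projective geometry that we use on them is classical; see \cite{IP}.
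\end{rem}

Parts (i) and (ii) are proved in \S\ref{s:torsors} and part (iii) in \S\ref{s:examples}. In \S\ref{s:comments} we discuss what remains open.

\subsubsection*{Conventions and Definitions}
Varieties are integral and separated, and are defined over $\C$ unless another field is named. All fields are finitely generated over $\C$, and $\Lambda$ is always formed relative to $\C$. An extension $L/K$ is {\em stably rational} if $L(t_1,\ldots,t_a)$ is purely transcendental over $K$ for some $a$. Rational connectedness of a variety refers to any projective model. For a regular function $h$ on $T$, we write $T_h$ for the open set where $h\neq0$. Fano threefolds of Picard rank at least two are numbered as in the Mori--Mukai tables (\cite{IP} Chapter 12).

\section{Rulings and torsors}\label{s:torsors}
A ruling gives only a birational $\ga$-action, and different rulings are in general regular on different models. We make finitely many of them regular at once by passing to the total space of a suitable bundle. A second bundle then makes the result affine.

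\subsubsection*{The field $\Lambda$}
\begin{lem}\label{lem:stable}
For every field $E$ we have $\Lambda(E)=\lambda(E(t_1,\ldots,t_m))$ for all large $m$. If $L/K$ is stably rational, then $\Lambda(L)=\Lambda(K)$ as subfields of $L$. Every $\C$-automorphism of $E(t_1,\ldots,t_m)$ maps $\Lambda(E)$ onto itself.
\end{lem}

\begin{proof}
Write $E_m=E(t_1,\ldots,t_m)$. The field $E_m$ is a ruling of $E_{m+1}$. If $F$ is a ruling of $E_m$, then $F(t_{m+1})$ is a ruling of $E_{m+1}$, and $F(t_{m+1})\cap E_m=F$. Hence
$$
E\supset\lambda(E_0)\supset\lambda(E_1)\supset\cdots.
$$
A ruling of $E_m$ is algebraically closed in $E_m$, so every term of this chain is algebraically closed in $E$. Each strict inclusion therefore lowers the transcendence degree, and the chain stabilizes. It follows that $\Lambda(E_m)=\Lambda(E)$. The last two assertions follow, because $\Lambda$ is compatible with isomorphisms of fields over $\C$.
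\end{proof}

We will repeatedly use the following observation. If $S$ is geometrically integral over $K$ and $f,g\in K(S)$ satisfy $f(y)=g(x)$ identically on $S\times_K S$, then $f\in K$.

\begin{lem}\label{lem:quadric}
If $Q$ is a smooth quadric of positive dimension over a field $K$, then $\Lambda(K(Q))\subset K$.
\end{lem}

\begin{proof}
A smooth quadric with a rational point is rational. So $M=K(Q\times_KQ)$ is purely transcendental over both copies of $K(Q)$. Lemma \ref{lem:stable} gives $p_1^*\Lambda(K(Q))=\Lambda(M)=p_2^*\Lambda(K(Q))$, and the observation above applies.
\end{proof}

\begin{lem}\label{lem:reflection}
Let $S$ be a geometrically integral $K$-variety with a reflection law $\phi$. Suppose either that $S$ is unirational over $K$, or that $K=\C$ and $S$ is rationally connected. Then $\Lambda(K(S))\subset K$.
\end{lem}

\begin{proof}
Let $f\in\Lambda(K(S))$. It suffices to show that $f(\phi(p,x))$ does not depend on $p$. Indeed, if it equals $g(x)$, then $f(y)=g(x)$ on $S\times S$, because $(p,x)\mapsto(\phi(p,x),x)$ is dominant.

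Choose a dense open subset of $S\times S$ on which $(p,x)\mapsto(p,\phi(p,x))$ is an open immersion, and let $S^\circ$ be its image under the first projection. For $p\in S^\circ$ the map $\phi_p=\phi(p,\cdot)$ is birational. Any rational map $c:\A^m_K\dashrightarrow S^\circ$ gives a birational self-map
$$
(t,x)\longmapsto\big(t,\phi(c(t),x)\big)
$$
of $\A^m_K\times S$, that is, an automorphism of $K(S)(t_1,\ldots,t_m)$. By Lemma \ref{lem:stable} this automorphism sends $f$ into $K(S)$. So $f(\phi(c(t),x))$ does not depend on $t$.

In the first case we take $c$ dominant and are done. In the second, two general points $p,p'\in S^\circ$ lie on a rational curve. Taking for $c$ a parametrization of this curve gives $\phi_p^*f=\phi_{p'}^*f$.
\end{proof}

\subsubsection*{Cylinders in quasi-affine varieties}
A {\em principal cylinder} in a quasi-affine variety $T$ is a non-empty open set $T_h$ together with an isomorphism $T_h\cong Z\times\A^1$, where $Z$ is affine. Its {\em lines} are the curves $\{z\}\times\A^1$. The next lemma is standard for affine $T$ (compare \cite{KPZ}).

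\begin{lem}\label{lem:cylinder}
Let $T$ be a quasi-affine variety.
\begin{itemize}
\item[i)] If $T_h\cong Z\times\A^1$ for some variety $Z$, then $Z'\times\A^1$ is a principal cylinder in $T$ for some dense open $Z'\subset Z$.
\item[ii)] The lines of a principal cylinder are the non-trivial orbits of a $\ga$-action on $T$.
\item[iii)] For every non-trivial $\ga$-action on $T$ there is a principal cylinder whose lines are orbits.
\end{itemize}
\end{lem}

\begin{proof}
(i) The variety $Z$ is quasi-affine, so $Z_g$ is affine for some non-zero $g\in\OO(Z)$. For large $M$, the function $h'=h^Mg$ is regular on $T$ and vanishes wherever $h$ does. Then $T_{h'}=Z_g\times\A^1$.

(ii) Let $\partial$ be differentiation along $\A^1$. Since $h$ is a unit on $Z\times\A^1$, we have $\partial h=0$. Choose a finitely generated subalgebra $A\subset\OO(T)$ containing $h$, such that $T\to\Spec A$ is an open immersion and $A_h=\OO(T_h)$. For large $N$ the derivation $h^N\partial$ maps the generators of $A$, and hence all of $A$, into $hA$. It is locally nilpotent because $\partial h=0$. The resulting action on $\Spec A$ preserves $T_h$ and fixes every point outside $T_h$. So it preserves $T$ and has the required orbits.

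(iii) Embed $T$ equivariantly as a dense open subset of an affine variety $\Spec A$, and let $\delta$ be the locally nilpotent derivation of $A$. The ideal of $\Spec A\setminus T$ is non-zero and $\delta$-stable, so it contains a non-zero invariant $g$. Choose $r\in A$ with $\delta r\neq0$ and $\delta^2r=0$, and put $h=g\,\delta r$. Then $T_h=\Spec A_h$. Since $\delta(r/\delta r)=1$, we have $A_h=(A_h)^{\ga}[r/\delta r]$.
\end{proof}

We need two facts from \cite{AFKKZ} (Propositions 1.3 and 1.5, and Corollary 1.14). Let $G$ be generated by a family of $\ga$-actions on a variety $T$.
\begin{itemize}
\item[(A)] If every $G$-invariant rational function is constant, then $G$ has an open orbit.
\item[(B)] There are members $H_1,\ldots,H_s$ of the family, possibly with repetitions, such that $G\cdot p=H_1\cdots H_s\cdot p$ for all $p\in T$.
\end{itemize}

\begin{lem}\label{lem:quasiaffine}
If $\lambda(E)=\C$, then there is a smooth quasi-affine variety $O$, with function field purely transcendental over $E$, on which $\SAut(O)$ is transitive.
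\end{lem}

\begin{proof}
Intersections of rulings are algebraically closed in $E$. By counting transcendence degrees, we find finitely many rulings $F_1,\ldots,F_r$ with intersection $\C$. Let $\bar Z_i$ be a smooth projective model of $F_i$. Let $Y$ be a smooth projective model of $E$ such that each birational map $Y\to\bar Z_i\times\PP^1$ is a morphism.

This morphism is an isomorphism over the complement of a closed set of codimension at least two, and such a set does not dominate $\bar Z_i$. Thus $Y$ contains an open set $U_i\cong Z_i\times\A^1$, with $Z_i$ smooth and affine and $\C(Z_i)=F_i$. As $U_i$ is affine, its complement is a divisor. So $U_i$ is the non-vanishing locus of a section $\sigma_i$ of a line bundle $L_i$. Choose also a very ample line bundle $L_0$, and set
$$
T=\big\{(y,a_0,b_0,\ldots,a_r,b_r)\ :\ y\in Y,\ \ a_i,b_i\in L_i^{-1}|_y,\ \ (a_i,b_i)\neq(0,0)\big\}.
$$
This is a Zariski locally trivial $(\A^2\setminus0)^{r+1}$-bundle over $Y$. The factor with $i=0$ is the punctured affine cone over $Y\times\PP^1$, and $T$ is open in a vector bundle over that factor. Hence $T$ is smooth and quasi-affine.

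For $i\geq1$ let $h_i=\langle\sigma_i,a_i\rangle\in\OO(T)$. Every $L_j|_{U_i}$ is pulled back from $Z_i$. Therefore $T_{h_i}=\{y\in U_i,\ a_i\neq0\}$ is the product of $\A^1$ with a variety over $Z_i$, compatibly with the map to $U_i$. By Lemma \ref{lem:cylinder} (i) and (ii), there is a $\ga$-action $H_i$ on $T$ whose general orbits map onto the general lines of $U_i$.

The group $SL_2^{r+1}$ acts on $T$, transitively on each fiber over $Y$. Let $G$ be generated by its root subgroups and by the $H_i$. A $G$-invariant rational function on $T$ comes from $Y$ and lies in every $F_i$, so it is constant. By (A), $G$ has an open orbit $O$, which is the required variety.
\end{proof}

\subsubsection*{Passing to an affine variety}
\begin{lem}\label{lem:affine}
Let $O$ be a smooth quasi-affine variety on which $\SAut(O)$ is transitive. Let $q:J\to O$ be a torsor under a vector bundle $\mathcal V$, with $J$ affine. Then $J$ is flexible.
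\end{lem}

\begin{proof}
We first show that each tangent space of $O$ is spanned by tangents to lines of principal cylinders. By (B), some map $(u_1,\ldots,u_s)\mapsto H_1(u_1)\cdots H_s(u_s)p$ is surjective, hence submersive at some point. Its partial derivatives there are values of the vector fields of conjugates of the $H_i$. So there are finitely many non-trivial $\ga$-actions whose vector fields span the tangent space at a general point. By Lemma \ref{lem:cylinder} (iii), the claim holds at a general point. Automorphisms carry principal cylinders to principal cylinders, so it holds everywhere.

Now let $O_h\cong Z\times\A^1$ be a principal cylinder. The torsor is trivial over this affine open set, so $q^{-1}(O_h)$ is the total space of $\mathcal V|_{O_h}$. By Lindel's theorem \cite{Lindel}, every vector bundle on $Z\times\A^1$, with $Z$ smooth and affine, is pulled back from $Z$. Hence $J_{q^*h}=q^{-1}(O_h)$ is a principal cylinder whose lines map isomorphically to those of $O_h$.

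By Lemma \ref{lem:cylinder} (ii), the span of the tangents to $\ga$-orbits at any $j\in J$ therefore surjects onto $T_{q(j)}O$. It also contains the tangent space to the fiber. Indeed, each global section of $\mathcal V$ gives a $\ga$-action on $J$ by translations, and $\mathcal V$ is globally generated because $O$ is quasi-affine.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main} (i) and (ii)}
\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Assume (a). By Lemma \ref{lem:stable}, $\lambda(E)=\C$ for some purely transcendental extension $E$ of $\C(X)$. Let $O$ be given by Lemma \ref{lem:quasiaffine}. By Jouanolou's lemma \cite{Jouanolou}, every quasi-projective variety carries a torsor under a vector bundle with affine total space. Let $J\to O$ be one. It is Zariski locally trivial, so $J$ is smooth and $\C(J)$ is purely transcendental over $\C(X)$. Lemma \ref{lem:affine} gives (c).

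That (c) implies (b) follows from \cite{AFKKZ} Theorem 0.1, after multiplying by $\A^2$ if necessary.

Assume (b), and let $V$ be such a variety. By Rosenlicht's cross-section theorem \cite{Rosenlicht}, the field of invariants of a non-trivial $\ga$-action on $V$ is a ruling of $\C(V)$. So every element of $\lambda(\C(V))$ is $\SAut(V)$-invariant, and hence constant. Lemma \ref{lem:stable} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
This is Lemma \ref{lem:reflection} with $K=\C$.
\end{proof}

\section{Varieties with flexible models}\label{s:examples}
It remains to show that $\Lambda(X)=\C$ in concrete cases. We use reflection laws, which come from curves of genus one, and quadric fibrations. For the latter we rely on a simple fact: if a rational function on a smooth projective variety is pulled back from the base of a fibration, then its polar divisor misses the general fiber. Recall also that smooth Fano varieties are rationally connected (\cite{Kollar} Theorem V.2.13).

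\begin{lem}\label{lem:elliptic}
Let $S$ and $R$ be geometrically integral $K$-varieties, and let $\E\to R$ be a smooth proper family of geometrically connected curves of genus one. Suppose there is a morphism $\E\to S$ such that $\E\times_R\E\to S\times S$ is birational. Then $S$ carries a reflection law.
\end{lem}

\begin{proof}
For $p,x$ on a fiber of $\E$, let $\phi(p,x)$ be the point of that fiber linearly equivalent to $2p-x$. On $\E\times_R\E$, the map $(p,x)\mapsto(p,\phi(p,x))$ is an involution, and the map $(p,x)\mapsto(\phi(p,x),x)$ is surjective of degree four.
\end{proof}

\begin{cor}\label{cor:double}
Let $S\to\PP^n_K$, $n\geq2$, be a double cover branched along a reduced quartic. Then $S$ carries a reflection law. If $K=\C$ and $S$ is rationally connected, for instance if $S$ is smooth, then $S$ has a flexible model.
\end{cor}

\begin{proof}
Let $R$ be the variety of lines meeting the quartic in four distinct points, and let $\E\to R$ be the family of their preimages. Two general points of $S$ lie over exactly one such line. Apply Lemma \ref{lem:elliptic} and Theorem \ref{thm:main} (ii).
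\end{proof}

Let $V$ be a vector space of dimension five, and let $\mathrm{CGr}\subset\PP(\C\oplus\bigwedge^2V)=\PP^{10}$ be the cone over $\Gr(2,V)$. A smooth {\em Gushel--Mukai variety} of dimension $n$ is a smooth $n$-dimensional intersection
$$
X=\mathrm{CGr}\cap\PP^{n+4}\cap Q,
$$
where $Q$ is a quadric. It misses the vertex of the cone, so it carries the pull-back $\U\subset V\otimes\OO_X$ of the tautological bundle. For $n\geq3$ it is Fano of Picard rank one (see \cite{DK}).

\begin{cor}\label{cor:GM}
Every smooth Gushel--Mukai variety of dimension $n\geq3$ has a flexible model.
\end{cor}

\begin{proof}
Suppose first that $n=3$. For a hyperplane $W\subset V$, let $E_W\subset X$ be the locus where $\U_x\subset W$. It is the zero scheme of a section of $\U^*$, and such sections generate $\U^*$. For general $W$ it is therefore empty or a smooth curve.

On the other hand, $E_W$ is cut out by $Q$ and by the Pl\"ucker quadric of $\Gr(2,W)$ in the linear space $\PP(\C\oplus\bigwedge^2W)\cap\PP^7$, which has dimension at least three. So for general $W$ this linear space is a $\PP^3$, and $E_W$ is a smooth intersection of two quadrics in it. We obtain a family $\E\to R$ of curves of genus one over a dense open set $R\subset\PP(V^*)$.

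The variety $\E\times_R\E$ is irreducible of dimension six. For $p,x\in E_W$, we have $\U_p\cap\U_x\neq0$ exactly when $p$ and $x$ are orthogonal for the Pl\"ucker form. This form is non-zero on the $\PP^3$ spanned by $E_W$, so a general pair is not orthogonal. For such a pair $W=\U_p+\U_x$ is determined by $p$ and $x$. Thus $\E\times_R\E\to X\times X$ is generically injective, and by dimension it is birational. Lemma \ref{lem:elliptic} and Theorem \ref{thm:main} (ii) apply.

Now suppose that $n\geq4$, and consider
$$
X\stackrel{\pi}{\longleftarrow}\PP(\U)=\{(x,[v]):v\in\U_x\}\stackrel{\rho}{\longrightarrow}\PP(V).
$$
The fiber of $\rho$ over $[v]$ is the intersection of $Q$ with the linear space $\PP(\C\oplus v\wedge V)\cap\PP^{n+4}$, which has dimension at least $n-2$. So $\rho$ is surjective. Its generic fiber is smooth of dimension $n-3$, and hence is a smooth quadric.

By Lemmas \ref{lem:stable} and \ref{lem:quadric}, for $f\in\Lambda(X)$ the function $\pi^*f$ is pulled back from $\PP(V)$. If $P$ is the polar divisor of $f$, then $\pi^*P$ is the polar divisor of $\pi^*f$. Thus $P$ misses the image in $X$ of a general fiber of $\rho$, which has positive dimension. Every non-zero effective divisor on $X$ is ample, so $P=0$ and $f$ is constant.
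\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
By the classification (\cite{IP} Chapter 12), a smooth Fano threefold is rational unless it belongs to one of the following $17$ families:
\begin{itemize}
\item the del Pezzo threefolds $V_1$, $V_2$, $V_3$;
\item the prime Fano threefolds of genus $2,3,4,5,6,8$;
\item the families 2-1, 2-2, 2-3, 2-5, 2-6, 2-8, 2-11, 3-1.
\end{itemize}
Five of these are excluded in the statement. We treat the other twelve, using that $\Lambda(X)$ depends only on the function field.

{\em Cubics.} The families 2-5 and 2-11 consist of blow-ups of a smooth cubic $V_3$. By the theorem of Fano and Iskovskikh, a prime Fano threefold of genus $8$ is birational to a smooth cubic (see \cite{IP} Chapter 4). The third point of intersection is a reflection law on $V_3$, so part (ii) applies.

{\em Quartic double solids.} Corollary \ref{cor:double} covers $V_2$ and its blow-ups, which form the family 2-3. A member of 2-8 is a double cover of the blow-up of $\PP^3$ at a point, branched along a smooth anticanonical divisor. It is birational to a double cover of $\PP^3$ branched along a reduced quartic, so the same corollary applies.

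{\em Genus $6$.} These are the Gushel--Mukai threefolds (see \cite{DK}), covered by Corollary \ref{cor:GM}.

{\em The families 2-6 and 3-1.} A member of 2-6 is a divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$, or a double cover of a smooth divisor of bidegree $(1,1)$ branched along an anticanonical divisor. Both maps to $\PP^2$ have a smooth conic as generic fiber. A member of 3-1 is a double cover of $(\PP^1)^3$ branched in tridegree $(2,2,2)$, and the same holds for its three maps to $\PP^1\times\PP^1$.

In each case, intersecting with the hyperplane classes of the factors shows that the classes of the general fibers are linearly independent. Their number equals the Picard rank. By Lemma \ref{lem:quadric}, the polar divisor of any $f\in\Lambda(X)$ has degree zero on all of them. It is therefore numerically trivial, and $f$ is constant.

{\em The family 2-2.} Here $X$ is a double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$. The generic fiber over $\PP^2$ is a smooth conic, so $\Lambda(X)\subset\C(\PP^2)$. The generic fiber $S$ over $\PP^1$ is a del Pezzo surface of degree two over $K=\C(\PP^1)$.

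The set $S(K)$ is Zariski dense, as for any rationally connected variety over $K$ (\cite{GHS} and \cite{Kollar} Theorem IV.6.10). A del Pezzo surface of degree two is unirational over its ground field if it has a rational point lying neither on the ramification curve nor on an exceptional curve (Manin's theorem; see \cite{STV}). By Corollary \ref{cor:double} and Lemma \ref{lem:reflection} we get $\Lambda(X)\subset\C(\PP^1)$.

The polar divisor of $f\in\Lambda(X)$ thus has degree zero on a general conic and on a curve in a general fiber over $\PP^1$. These classes are independent and the Picard rank is two, so $f$ is constant.

{\em Genus $5$.} Here $X$ is an intersection of three quadrics in $\PP^6$. This case is in \cite{BKK}, and we include a short proof. The variety $X$ contains infinitely many lines. The blow-up $\sigma:\tilde X\to X$ of a line is isomorphic in codimension one to a smooth projective conic bundle $X^+\to\PP^2$ (\cite{IP} \S4.3).

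Suppose $f\in\Lambda(X)$ is non-constant. The base locus of the pencil defined by $f$ has dimension at most one, so we can choose a line $\ell$ not contained in it. After replacing $f$ by $1/(f-c)$ for a general constant $c$, the polar divisor $P$ does not contain $\ell$. Blow up $\ell$. The polar divisor of $f$ on $\tilde X$ is $\sigma^*P$, which is big, so the polar divisor on $X^+$ is big as well. By Lemma \ref{lem:quadric} it misses the general fiber of $X^+\to\PP^2$. This is impossible, because a big divisor has positive degree on a covering family of curves.
\end{proof}

\section{Some comments on the general conjecture}\label{s:comments}
By Theorem \ref{thm:main} (i), the conjecture of \cite{BKK} is equivalent to the statement that $\Lambda(X)=\C$ for every unirational $X$. The argument of Lemma \ref{lem:quadric} gives one more class of examples.

\begin{prop}
If $X\times Y$ is stably rational for some variety $Y$, then $X$ has a flexible model.
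\end{prop}

\begin{proof}
The function field of $X\times Y\times X$ is stably rational over both copies of $\C(X)$. By Lemma \ref{lem:stable} the two copies of $\Lambda(X)$ coincide, so they consist of constants.
\end{proof}

In the other direction, a flexible model gives something that does not obviously follow from unirationality: a rational curve through the generic point of $X$, parametrized over $\C(X)$ itself.

\begin{prop}\label{prop:necessary}
If $\dim X>0$ and $X$ has a flexible model, then there is a rational map $s:X\times\A^1\dashrightarrow X$ that restricts to the identity on $X\times\{0\}$ and is not the projection.
\end{prop}

\begin{proof}
Let $J$ be a smooth affine flexible variety birational to $X\times\PP^m$, and let $\pi:J\dashrightarrow X$ be the projection. By flexibility, there are a $\ga$-action $H$ and a dense open set $J^\circ$ on which $\pi$ is defined and the vector field of $H$ is nowhere tangent to the fibers of $\pi$. The generic fiber of $\pi$ is rational, so $\pi$ has a rational section $\tau$ meeting $J^\circ$. Put $s(x,t)=\pi(H(t)\tau(x))$.
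\end{proof}

\begin{rem}
Among the five families left out of Theorem \ref{thm:main} (iii), the smooth intersections of a quadric and a cubic in $\PP^5$ are unirational by a construction of Enriques (see \cite{IP} Chapter 10). We do not know whether they satisfy even the conclusion of Proposition \ref{prop:necessary}, so they are a natural test for the conjecture. For the general member of each of the other four families we know no proof of unirationality, which the existence of a flexible model would imply.
\end{rem}

\end{document}
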